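# Rare transparent samples in self-affine potentials: a transition at Hurst exponent one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission $T$ through a one-dimensional Gaussian potential with Hurst exponent $0<H<1$. Typical long samples are superlocalized and obey two scaling laws due to Luck. We prove these laws at any disorder strength and determine the statistics of the rare samples which depart from them. In the tight-binding model the mean transmission decays exponentially for every $H$. In the continuum, where $-\ln T$ is typically of order $L^{1+H/2}$, the mean transmission undergoes a transition. It decays as $L^{-(1-H)}$ for $H>1/2$, as $L^{-(4+3\sqrt2)/16}$ for $H=1/2$, and as a stretched exponential with exponent $2(1-2H)(2+H)/(7+2H)$ for $H<1/2$. The typical law gives the correct exponent for the probability that $-\ln T\le L^a$, throughout $0<a<1+H/2$, if and only if $H\ge1/2$.

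## 1. Introduction

In one-dimensional Anderson localization the mean transmission of a long sample is much larger than the typical one, but both are exponentially small [1]. Potentials whose fluctuations grow with distance behave differently. The standard example is

$$V(x)=\Delta B(x),\qquad B(0)=0,\qquad \langle (B(x)-B(x'))^2\rangle=|x-x'|^{2H},$$

where $B$ is fractional Brownian motion. Such potentials arose in the debate on correlation-induced delocalization [2]. At fixed $\Delta$ their states were found to be superlocalized [3].

The quantitative theory is due to Luck [4]. A W.K.B. analysis at weak disorder led him to the following effective Lyapunov exponents, for a chain of $N$ sites and for a continuous sample of length $L$:

$$\gamma_N\approx\ln(\Delta N^H)+G_H,\qquad G_H=\int_0^1\ln|B(x)|\,dx,\tag{1.1}$$

$$\gamma(L)\approx(\Delta L^H)^{1/2}\,Y_H,\qquad Y_H=\int_0^1\sqrt{B(x)_+}\,dx.\tag{1.2}$$

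To our knowledge these laws remain the best available description. Boosé and Luck [5] later solved a related model made of independent opaque units. Neither work treats the unusually transparent samples which govern the mean conductance.

The closest result on rare samples concerns classical diffusion. Oshanin, Rosso and Schehr [6] showed that the moments of the steady current in the potential $B$ decay as $L^{-(1-H)}$ for every $H$. This is the probability that the sample has no barrier [7]. A wave, however, is also reflected by a potential lying below its energy.

Our aim is to control barriers and above-barrier reflection together, and so to extend (1.1) and (1.2) to rare samples. Section 2 deals with the tight-binding model. Section 3 deals with the continuum and contains the main results, Theorems 3 and 4. They are discussed in Section 4, and general tools are collected in the Appendix.

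We write $U=E-V$. Positive constants $c,C$ may depend on $H,\Delta,E$ and on fixed exponents. An event has *overwhelming probability* if it fails with probability $O(L^{-n})$ for every $n$.

## 2. The discrete tight-binding model

### 2.1 General results

Consider $\psi_{n+1}+\psi_{n-1}=U_n\psi_n$, with $U_n=E-\Delta B(n)$ and $|E|<2$. Set

$$M_N=\begin{pmatrix}U_N&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}U_1&-1\\1&0\end{pmatrix},\qquad \gamma_N=\frac1N\ln\|M_N\|.$$

The transmission $T_N$ between clean leads is within constant factors of $\|M_N\|^{-2}$.

**Theorem 1.** *For every $\Delta>0$ and $0<H<1$, as $N\to\infty$:*

*(a) $\gamma_N-\ln(\Delta N^H)$ converges in distribution to $G_H$.*

*(b) For $0<b<H$, $\ \mathbb P(\gamma_N\le b\ln N)=\exp(-N^{1-b/H+o(1)})$.*

*(c) $e^{-CN}\le\langle T_N\rangle\le e^{-cN}$.*

Let $\mathcal A$ be the tridiagonal matrix with diagonal $U_1,\dots,U_N$ and off-diagonal entries $-1$. Its determinant $d_N$ is an entry of $M_N$, so

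$$\ln|d_N|\le N\gamma_N\le S_N,\qquad S_N=\sum_n\ln(1+|U_n|).\tag{2.1}$$

Lemma A1, with unit bumps centred on the sites, gives $U_n=U_n'+\sigma\eta_n$. Here $\sigma>0$ is fixed and the $\eta_n$ are independent standard Gaussians, independent of $U'$.

### 2.2 Typical samples

By Weyl's inequality, the eigenvalues of $\mathcal A$ can be paired with the $U_n$ so that partners differ by at most 2. Given $U'$, Wegner's estimate [8] bounds the mean number of eigenvalues in an interval $I$ by $CN|I|$. With probability $1-O(1/N)$, no eigenvalue therefore lies within $N^{-2}$ of zero. Using the pairing for $|U_n|\ge3$ and this bound otherwise, we get

$$S_N-\ln|d_N|\le C\ln N\sum_n(1+|U_n|)^{-1}.$$

The right side has mean $O(N^{1-H}\ln^2N)$, so $\gamma_N-S_N/N\to0$ in probability.

By self-similarity, $S_N/N-\ln(\Delta N^H)$ has the law of

$$\int_0^1\ln\Big(\varepsilon_N+\big|E\varepsilon_N-B(\lceil Nx\rceil/N)\big|\Big)dx,\qquad \varepsilon_N=\frac1{\Delta N^H}.$$

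The integrand converges almost everywhere to $\ln|B(x)|$ and is bounded in $L^2(dx\,d\mathbb P)$. This proves (a).

### 2.3 Rare samples

The lower bounds in (b) and (c) follow from (2.1) and the small-ball estimate (A.3), with $h=N^b/(2\Delta)$ and $h=1$ respectively.

For the upper bound in (b), fix a set $F$ of sites. On the event $F=\{n:|U_n|\ge3\}$, Weyl's inequality gives $|\det\mathcal A_F|\ge4^{-N}e^{S_N}$ for the principal submatrix on $F$. Add the other sites one at a time. The ratio $d_N/\det\mathcal A_F$ is a product of pivots, each equal to $U_n$ plus a function of earlier entries. Each pivot has a bounded conditional moment of order $-1/2$. Summing over the $2^N$ sets $F$ yields

$$\big\langle(e^{S_N}/|d_N|)^{1/2}\big\rangle\le C^N .$$

Hence $N\gamma_N\ge S_N-C_1N$, except with probability $e^{-N}$.

Put $h=e^{C_1+1}N^b$, and let $\mathcal N$ count the sites with $|U_n|\le h$. Outside that exceptional event, $\gamma_N\le b\ln N$ forces $\mathcal N\ge N/\ln N$. Lemma A1, with one bump of width $j$, shows that $U_n$ has density at most $Cj^{-H}$ given the potential up to site $n-j$. Therefore

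$$\Big\langle\binom{\mathcal N}{k}\Big\rangle\le e^k\Big(\sum_{j\ge1}Chj^{-H}e^{-kj/N}\Big)^k\le\big(Ch(N/k)^{1-H}\big)^k .$$

For $k\le N/\ln N$, Markov's inequality gives $\mathbb P(\mathcal N\ge N/\ln N)\le(Ch\,(k/N)^H\ln N)^k$. The choice $k=\lfloor cN(h\ln N)^{-1/H}\rfloor$ proves (b).

For (c), write a one-site matrix as $n(U)J$, where $n(U)$ is upper unipotent and $J$ is a quarter turn. Given $U'$, the matrix of two consecutive sites is $g=n(\sigma\eta_2)Jn(\sigma\eta_1)$, up to fixed factors on both sides. If $g'$ is an independent copy, then in the notation of Lemma A3,

$$\|\langle\pi(g)\rangle\|^2=\|\langle\pi(gg'^{-1})\rangle\|.$$

Now $gg'^{-1}$ is a product of upper, lower and upper unipotent matrices with independent Gaussian parameters. It has a positive continuous density on an open subset of $SL_2(\mathbb R)$. Lemma A3 gives $\|\langle\pi(g)\rangle\|<1$, and (A.5) proves (c).

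## 3. The continuum Schrödinger equation

### 3.1 General results

Consider $\psi''+U\psi=0$ on $[0,L]$, with $E>0$. The left lead has potential $0$ and the right lead has potential $\min(V(L),0)$. The right lead is thus always open, and no artificial step is added to a sample which ends below zero.

Let $M(x',x)$ be the transfer matrix acting on $(\psi,\psi')$. Define

$$D(x)=\mathrm{diag}\big(\kappa^{1/2},\kappa^{-1/2}\big),\qquad \kappa^2=\max(U(x),E),$$

$$\mathcal M(x',x)=D(x')M(x',x)D(x)^{-1},\qquad \Lambda(x',x)=\ln\|\mathcal M(x',x)\|.$$

The function $\Lambda$ is nonnegative and subadditive. With $\Lambda=\Lambda(L,0)=L\gamma(L)$, the transmission is $T=1/\cosh^2\Lambda$, so

$$e^{-2\Lambda}\le T\le4e^{-2\Lambda}.$$

We shall need the exponents

$$\nu=\frac32+H,\qquad a_c=1-H\nu=\frac{(1-2H)(2+H)}2,\qquad b(a)=\frac{2(a_c-a)}{\nu}.$$

The solution of $b(a)=a$ is

$$a_*=\frac{2(1-2H)(2+H)}{7+2H}.$$

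**Theorem 2 (typical samples).** *With overwhelming probability,*

$$\Lambda=\int_0^L\sqrt{V(x)_+}\,dx+O(L\ln^2L).$$

*In particular $\gamma(L)/(\Delta L^H)^{1/2}$ converges in distribution to $Y_H$.*

**Theorem 3 (moments).** *For every $\Delta,E,s>0$,*

$$\langle T^s\rangle=\begin{cases}L^{-(1-H)+o(1)}&(H>1/2),\\[2pt] L^{-\theta(s)+o(1)}&(H=1/2),\\[2pt] \exp\big(-L^{a_*+o(1)}\big)&(H<1/2),\end{cases}$$

*where*

$$\theta(s)=\frac{1+\sqrt{1+s(1-s)/2}}4\quad\Big(s\le\frac12\Big),\qquad \theta(s)=\frac{4+3\sqrt2}{16}\quad\Big(s\ge\frac12\Big).$$

**Theorem 4 (tail of the distribution).**

*(a) For any $H$ and $\max(a_c,0)<a<1+H/2$,*

$$\mathbb P(-\ln T\le L^a)=L^{-(1-H)\left(1-\frac{2a}{2+H}\right)+o(1)}.$$

*(b) For $H<1/2$ and $a_*<a<a_c$,*

$$\mathbb P(-\ln T\le L^a)=\exp\big(-L^{b(a)+o(1)}\big).$$

The following picture guides the proofs. Where $U\approx A\gg1$, the roughness of the potential on the scale of a wavelength produces a growth rate of order $A^{-\nu}$. A sample without barriers has $A\sim L^H$, and so accumulates $\Lambda\sim L^{a_c}$. The exponent $a_c$ changes sign at $H=1/2$.

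Rescaling lengths by $\Delta^{-1/(2+H)}$ changes $E$ and $L$ by constant factors and preserves $T$. From now on $\Delta=1$.

### 3.2 Typical samples and forbidden zones

We use three elementary bounds on an interval of length $\ell$.

- If $|U|\le K$, with $K\ge2$, then $\Lambda\le\ell\sqrt K+C\ln K$.
- If $|U-u|\le\delta$ for a constant $u\ge2\delta$, with $\delta\ge1$, then $\Lambda\le\ell\sqrt\delta+C\ln u$.
- If $U\le-K<0$, then $\|M\|\ge\cosh(\ell\sqrt K)$.

The first two follow from Gronwall's inequality in the variables $(\sqrt K\psi,\psi')$ and $(\sqrt u\,\psi,\psi')$. The third is Sturm comparison.

By (A.1) and a union bound, the following event has overwhelming probability:

$$\mathcal R:\qquad|B(x)-B(x')|\le\max(1,|x-x'|)^H\,\ln L\quad\text{for all }x,x'\in[0,L].$$

On $\mathcal R$ we have $|U|\le L$, and so $\Lambda(x',x)=\ln\|M(x',x)\|+O(\ln L)$. We call the points $jL/\lfloor L\rfloor$ grid points. The next lemma rules out resonant cancellations between parts of the sample.

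**Lemma 1.** *With overwhelming probability, all grid points $m<n$ satisfy*

$$\Lambda(n,0)\ge\Lambda(n,m)+\Lambda(m,0)-\ln^2L .$$

*Proof.* Put $w=1/L$. By Lemma A1, $B=B'+\eta f$ with a single bump $f$ supported in $(m,m+w)$. Then $M(n,0)=M_+\,g(\eta)\,M_-$, where $M_+=M(n,m+w)$ and $M_-=M(m,0)$ do not depend on $\eta$. Their singular vectors provide unit vectors $u,v$, independent of $\eta$, such that

$$\|M(n,0)\|\ge\|M_+\|\,\|M_-\|\,|v\cdot g(\eta)u| .$$

With overwhelming probability, $|\eta|\le L/2$ and $|E-B'|\le L/2$ on $[m,m+w]$. Write $g(\eta)u=R(\sin\vartheta,\cos\vartheta)$. In this range of $\eta$ we have $\|g\|\le e$, and $\vartheta$ stays within distance 1 of the angle of $u$.

Let $\psi$ be the solution with data $u=(u_1,u_2)$ at $m$. The Wronskian identity gives

$$\partial\vartheta/\partial\eta=-R^{-2}\int f\psi^2\,dx .$$

Since $|\psi''|\le L|\psi|$, the function $\psi$ differs from $u_1+u_2(x-m)$ by at most $\frac w2\max|\psi|$ on this interval. Hence

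$$\int f\psi^2\,dx\ge cw^{H+1}(|u_1|+w|u_2|)^2\ge cL^{-4}.$$

The condition $|v\cdot g(\eta)u|\le\delta$ thus confines $\eta$ to a set of measure at most $CL^4\delta$. Take $\delta=\exp(-\frac12\ln^2L)$ and sum over $m,n$. ∎

On $\mathcal R$, the function $U$ varies by at most $2\ln L$ on each grid cell. The three elementary bounds then give $\Lambda(\text{cell})=\int_{\rm cell}\sqrt{V_+}\,dx+O(\ln L)$. Summing over cells, by subadditivity in one direction and Lemma 1 in the other, proves Theorem 2.

Next let $h=\max_{[0,L]}B$, and suppose $h\ge\ln^2L$. On $\mathcal R$, we have $B\ge h/2$ on an interval of length $(h/(2\ln L))^{1/H}$. Apply the third elementary bound on a grid interval inside it, and then Lemma 1 twice. This gives

$$\Lambda\ge c\,h^{1/2}(h/\ln L)^{1/H}-3\ln^2L .$$

Consequently, with overwhelming probability,

$$\max_{[0,L]}B\le(1+\Lambda)^{2H/(2+H)}\ln^3L .\tag{3.1}$$

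Together with the persistence estimate (A.2), this proves the upper bound in Theorem 4(a). It also gives $\mathbb P(\Lambda\le\ln^2L)\le L^{-(1-H)+o(1)}$, which proves the upper bound in Theorem 3 for $H>1/2$.

### 3.3 Allowed zones

We now bound the growth of solutions in a deep allowed zone. The bound must fail with a probability much smaller than that of the rare samples.

**Lemma 2.** *Fix $0<\epsilon\le1/4$. There is a constant $C$ with the following property. Let $I=[x_1,x_2]\subset[1,\infty)$ have length $\ell$, and let*

$$A\ge C,\qquad \ell\le A^{1/\epsilon},\qquad1\le y\le A^{1+H/4},\qquad\sigma^2=\ell A^{-\nu+\epsilon}.$$

*Then*

$$\mathbb P\Big(U\ge A\text{ on }I,\ \ \Lambda(x_2,x_1)>C(1+\sigma^2+\sigma y)\Big)\le A^Ce^{-y^2}.$$

*Proof.* We cut the potential at the scale $r=A^{-1/2+\epsilon/3}$, slightly above the wavelength. The smooth part is treated by a W.K.B. expansion of high order, and the rough part by Wick's theorem.

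*Separation of scales.* Let $\chi\ge0$ be smooth, even, positive definite and supported in $[-1,1]$, with $\chi(0)=1$. By scaling,

$$|x|^{2H}=2c_\chi\int_0^\infty(1-\chi(x/t))\,t^{2H-1}dt .$$

Splitting the integral at $t=r$ gives $B(x)=W(x)-W(0)+Z(x)$, with independent Gaussian processes $W$ and $Z$. The process $W$ is stationary, with covariance

$$C_r(x)=c_\chi\int_0^r\chi(x/t)\,t^{2H-1}dt\ge0,\qquad\int C_r(x)\,dx=Cr^{1+2H}.$$

The process $Z$ is smooth, and its $j$th derivative is stationary with variance $C_jr^{2H-2j}$.

Write $U=U_0-W$, with $U_0=E+W(0)-Z$. Since $C_r$ has range $r<1$, the restriction of $W$ to $I$ is independent of $U_0$.

Let $n$ be an integer depending only on $\epsilon$, fixed below. Apply (A.1) on intervals of length $r$. Except with probability $C(1+\ell/r)e^{-y^2}$, we have on $I$

$$|W|\le Cyr^H,\qquad|Z^{(j)}|\le Cyr^{H-j}\quad(1\le j\le2n+2).$$

Moreover $yr^H\le A^{1-H/6}$. If also $U\ge A$, then $U_0/U\in[\frac12,\frac32]$ and the following event, which involves only $U_0$, occurs:

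$$\mathcal G:\qquad U_0\ge A/2,\qquad|U_0^{(j)}|\le U_0\,r^{-j}\quad\text{on }I\quad(1\le j\le2n+2).$$

We condition on $U_0$ and assume $\mathcal G$.

*The smooth part.* For $q>0$, the functions $q^{-1/4}\cos\int\sqrt q$ and $q^{-1/4}\sin\int\sqrt q$ solve

$$\psi''+(q-F(q))\psi=0,\qquad F(q)=\frac5{16}\Big(\frac{q'}q\Big)^2-\frac{q''}{4q}.$$

Define $q_0=U_0$ and $q_{j+1}=U_0+F(q_j)$. At a given point $x$, measure lengths in units of $r$ and $q$ in units of $U_0(x)$. The recursion becomes

$$\tilde q_{j+1}=\tilde q_0+\lambda^{-2}F(\tilde q_j),\qquad\lambda=r\sqrt{U_0(x)}\ge cA^{\epsilon/3}.$$

The first $i$ derivatives of $F(\tilde q)$ are Lipschitz functions of the first $i+2$ derivatives of $\tilde q$, on bounded sets where $\tilde q\ge1/2$. By induction, $\tilde q_{j+1}-\tilde q_j$ and its first $2n-2j$ derivatives are $O(\lambda^{-2j-2})$ at $x$.

Set $q=q_n$ and $\rho=q_{n+1}-q_n$. We obtain

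$$U_0=q-F(q)+\rho,\qquad \tfrac12\le q/U_0\le2,\qquad|q'|\le Cq/r,\qquad|\rho|\le CU_0\lambda^{-2n-2}.$$

Since $\ell\le A^{1/\epsilon}$, we can fix $n$ so large that

$$\int_I|\rho|\,q^{-1/2}dx\le C\ell r^{-1}A^{-(2n+1)\epsilon/3}\le1.$$

Let $\Phi$ be the Wronskian matrix of the two functions above. It has determinant 1, and $D\Phi$ is bounded wherever $U_0/U\in[\frac12,\frac32]$. On the event of interest we thus have $\Lambda(x_2,x_1)\le\ln\|Q(x_2)\|+C$, where

$$Q(x)=\Phi(x)^{-1}M(x,x_1)\Phi(x_1).$$

*The rough part.* The matrix $Q$ obeys

$$Q'=(W-\rho)XQ,\qquad X=\Phi^{-1}\begin{pmatrix}0&0\\1&0\end{pmatrix}\Phi,\qquad\|X\|=q^{-1/2}.$$

For an integer $m\ge1$, the tensor power $Q^{\otimes2m}$ obeys the same equation with $X$ replaced by a matrix of norm at most $2m\|X\|$. Expand it in its Dyson series and average over $W$. Every Wick contraction is nonnegative, because $C_r\ge0$. A term-by-term comparison therefore gives

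$$\big\|\langle Q(x_2)^{\otimes2m}\rangle_W\big\|\le\Big\langle\exp\Big(2m\int_I(|\rho|+W)\,q^{-1/2}dx\Big)\Big\rangle_W\le e^{2m+Cm^2\sigma^2}.$$

Here we used $\ell r^{1+2H}/A\le\sigma^2$. The powers $Q_{ij}^{2m}$ are entries of $Q^{\otimes2m}$. Markov's inequality with $m=\lceil y/\sigma\rceil$ then gives $\ln\|Q(x_2)\|\le C(1+\sigma^2+\sigma y)$, except with probability $4e^{-y^2}$. ∎

### 3.4 Transparent samples

Fix a small $\epsilon>0$ and put $\beta=H-\epsilon$. Let $x_0\ge2$, let $y_0\le L$ be large, and let $y_0\le y\le y_0^{1+H/4}$. Consider the event

$$\mathcal P:\qquad B(x)\le-y_0x^\beta\quad\text{for }x_0\le x\le L .$$

Cut $[x_0,L]$ at the points $x_{j+1}=x_j^{1+\epsilon}$, which gives $O(\ln\ln L)$ intervals. Lemma 2 applies to each of them with $A=y_0x_j^\beta$, and

$$\sigma^2\le\Sigma^2=y_0^{-\nu+\epsilon}L^{\max(a_c+5\epsilon,\,0)}.$$

On $[0,x_0]$ use (A.1) and the first elementary bound. Outside an event of probability $L^Ce^{-y^2}$, the event $\mathcal P$ therefore implies

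$$\Lambda\le C\sqrt y\,x_0^{1+H/2}+C(1+\Sigma^2+\Sigma y)\ln\ln L .\tag{3.2}$$

The probability of $\mathcal P$ is bounded below by Lemma A2. We make three choices of parameters.

*First choice.* Let $a$ be as in Theorem 4(a). Take $y=y_0=\ln L$ and $x_0=L^{2(a-\epsilon)/(2+H)}$. For small $\epsilon$, (3.2) gives $2\Lambda\le L^a$. Rescaling by $x_0$ and using $y_0x_0^{-\epsilon}\le1$, we find

$$\mathbb P(\mathcal P)\ge(L/x_0)^{-(1-H)+o(1)}.$$

The exceptional event is negligible. Letting $\epsilon\to0$ completes Theorem 4(a).

*Second choice.* Let $H>1/2$ and $a_c+5\epsilon<0$. Take

$$x_0=2,\qquad y_0=\frac{\sqrt{\ln L}}{\ln\ln L},\qquad y=\sqrt{\ln L}\,\ln\ln L .$$

Then $\mathbb P(\mathcal P)\ge L^{-(1-H)+o(1)}$, and the exceptional event is again negligible. Since $\Sigma\le1$, (3.2) gives $\Lambda=o(\ln L)$, that is, $T=L^{-o(1)}$. This completes Theorem 3 for $H>1/2$.

*Third choice.* Let $H<1/2$ and $a_*\le a<a_c$, so that $0<b(a)\le a$. Take $x_0=2$, $y_0=L^{b(a)/2}$ and $y=Ky_0$. Then $\mathbb P(\mathcal P)\ge e^{-Cy_0^2}$, which dominates the exceptional event if the constant $K$ is large. Since $\Sigma^2\le L^{a+6\epsilon}$, we obtain

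$$\mathbb P(\Lambda\le L^{a+7\epsilon})\ge\exp(-CL^{b(a)}).$$

By continuity of $b$, this gives the lower bound in Theorem 4(b). At $a=a_*$ it gives the lower bound in Theorem 3 for $H<1/2$.

### 3.5 Rough potentials

We now prove the matching upper bounds for $H<1/2$. Let $A\gg L^H$ and $w=\delta A^{-1/2}$, with $\delta$ a small constant. By Lemma A1, split off bumps on the consecutive intervals of length $w$ contained in $[0,L]$. By (A.1), the event

$$\mathcal B:\qquad\max_{[0,L]}|E-B'|\le A$$

fails with probability at most $\exp(-cA^2L^{-2H})$. Condition on $B'$, assume $\mathcal B$, and group the bumps in threes.

With length measured in units of $w$, the equation on one group reads

$$\psi''+\Big(u(t)-\sum_{i=1}^3\zeta_i\,\phi(t-i+1)\Big)\psi=0\qquad(0\le t\le3),$$

where $|u|\le\delta^2$, $\zeta_i=\sigma\eta_i$ and $\sigma=c_0w^{2+H}$. Let $g(\zeta)$ be its transfer matrix. At $\zeta=0$,

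$$g^{-1}\frac{\partial g}{\partial\zeta_i}=\int_0^3\phi(t-i+1)\begin{pmatrix}-\psi_1\psi_2&-\psi_2^2\\ \psi_1^2&\psi_1\psi_2\end{pmatrix}dt,$$

where $\psi_1,\psi_2$ are the fundamental solutions.

For $u=0$ we have $\psi_1=1$ and $\psi_2=t$. The three matrices are then linearly independent, because the moments of orders $0,1,2$ of the three bumps form a triangular transform of a Vandermonde matrix. For small $\delta$ this independence holds uniformly in $u$, and the second derivatives of $g$ are uniformly bounded near $\zeta=0$.

By the inverse function theorem, the law of $g(0)^{-1}g(\sigma\eta)$ dominates a fixed multiple of the measure $\mu_{c\sigma}$ of Lemma A3. That lemma gives $\|\langle\pi(g)\rangle\|\le1-c\sigma^2$ for each group.

Given $B'$, the groups are independent, and $D(0)$ and $D(L)$ are fixed. The number of groups is of order $L/w$, and $\sigma^2L/w$ is of order $LA^{-\nu}$. Hence (A.5) yields

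$$\langle T^{1/2}\,\mathbf 1_{\mathcal B}\rangle\le2\exp(-cLA^{-\nu}).\tag{3.3}$$

For $a_*\le a<a_c$, choose $A$ so that $cLA^{-\nu}=L^a$. Then $A^2L^{-2H}$ is of order $L^{b(a)}$, and

$$\mathbb P(-\ln T\le L^a)\le\exp(-cL^{b(a)})+2\exp(-L^a/2).$$

This completes Theorem 4(b).

At $a=a_*$, (3.3) gives $\langle T^{1/2}\rangle\le3\exp(-cL^{a_*})$. The same bound, with other constants, holds for $s>1/2$ because $T\le1$, and for $s<1/2$ by Jensen's inequality. This completes Theorem 3 for $H<1/2$.

### 3.6 The Brownian case

Let $H=1/2$ and, at first, $0<s<1/2$. For $g\in SL_2(\mathbb R)$ define

$$\Xi_s(g)=\int|gu|^{-2s}du,$$

with $u$ uniform on the unit circle. Since $\Xi_1=1$, Jensen's inequality gives $\Xi_s\le1$. Moreover $\|g\|\,|\cos\varphi|\le|gu|\le\|g\|$, where $\varphi$ is the angle between $u$ and the most expanded direction. So $\Xi_s(\mathcal M(L,0))$ is within constant factors of $T^s$.

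Write $\mathcal M(x,0)u=R(\sin\vartheta,\cos\vartheta)$. The Markov process $(U,\psi,\psi')$ has generator $\frac12\partial_U^2+\psi'\partial_\psi-U\psi\,\partial_{\psi'}$. Where $U>E$, in the Prüfer variables $(U,R,\vartheta)$, this becomes

$$\mathcal L=\sqrt U\,\partial_\vartheta+\tfrac12\mathcal D^2,\qquad\mathcal D=\partial_U+\frac{\sin2\vartheta\,\partial_\vartheta-\cos2\vartheta\,R\partial_R}{4U}.$$

Direct differentiation gives $\mathcal D^2(R^{-2s}U^\alpha)=P_\alpha(\vartheta)R^{-2s}U^{\alpha-2}$, where

$$P_\alpha=\Big(\alpha+\frac s2\cos2\vartheta\Big)\Big(\alpha-1+\frac s2\cos2\vartheta\Big)-\frac s4\sin^22\vartheta .$$

Its angular mean is

$$\bar P_\alpha=\alpha(\alpha-1)-\frac{s(1-s)}8,$$

whose positive root is $\alpha=2\theta(s)$.

We remove the oscillating part by the usual corrector of averaging theory. Choose a periodic function $\chi_\alpha$ with $\chi_\alpha'=-\frac12(P_\alpha-\bar P_\alpha)$, and put

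$$F_\alpha=R^{-2s}U^\alpha\big(1+U^{-5/2}\chi_\alpha(\vartheta)\big).$$

Then

$$\mathcal LF_\alpha=R^{-2s}U^{\alpha-2}\big(\tfrac12\bar P_\alpha+O(U^{-5/2})\big).$$

As long as $U$ stays above a large constant $A_0$, the function $F_\alpha$ is within a factor 2 of $R^{-2s}U^\alpha$. In this region it is a supermartingale for $0\le\alpha<2\theta(s)$, and a submartingale for $\alpha>2\theta(s)$. Optional stopping at bounded times is legitimate, since $\ln R$ has bounded drift and diffusion coefficients there.

*Lower bound.* Take $\alpha>2\theta(s)$, which exceeds 1. The submartingale $F_\alpha-4A_0^\alpha F_0$ has three properties:

- it is nonpositive at $U=A_0$;
- it is at least $A_0^\alpha R^{-2s}$ for $U\ge20A_0$;
- it is at most $2R^{-2s}U^\alpha$.

With positive probability, $U(1)\ge20A_0$ and $\Lambda(1,0)\le C$. On this event start at $x=1$, and stop at $L$ or on reaching $A_0$. Averaging over $u$ gives

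$$\big\langle\Xi_s(\mathcal M(L,0))\,U(L)_+^\alpha\big\rangle\ge c .$$

Since $\Xi_s\le1$, values $U(L)>\sqrt L\ln L$ contribute $o(1)$. Hence $\langle T^s\rangle\ge c(\sqrt L\ln L)^{-\alpha}$.

*Upper bound.* Take $0<\alpha<2\theta(s)$, $A=L^\epsilon$ and $K=L^{1/2-\epsilon}$. Using $T\le1$, we discard three events.

1. The process $U$ reaches $-A$ before $L$. By (3.1), the contribution to $\langle T^s\rangle$ is smaller than any power of $L$.
2. We have $U>-A$ on $[0,L/2]$ and $|\min_{[L/2,L]}U|\le2A$. By the reflection principle and the Markov property, the probability is at most $CA^2/L$.
3. We have $0<U<K$ on $[L/2,L]$. The probability is at most $Ce^{-cL/K^2}$.

Let $\tau_1$ be the first time that $U=2A$. Let $\tau_{j+1}$ be the first such time after $U$ has returned to $A$ following $\tau_j$. On the remaining event, there is a $j$ such that:

- $\tau_j<L$, and $U>-A$ before $\tau_j$;
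- on $[\tau_j,L]$, the process $U$ stays above $A$ and reaches $K$.

Condition on the past at $\tau_j$. Use the supermartingale $F_\alpha$ until $K$ is reached, and the supermartingale $F_0$ afterwards. The mean of $R(L)^{-2s}$, restricted to the second condition, is then at most

$$16\,(2A/K)^\alpha\,R(\tau_j)^{-2s}.$$

The average of the last factor over $u$ is $\Xi_s(\mathcal M(\tau_j,0))\le1$. The first condition has probability at most $(2/3)^{j-1}$, by gambler's ruin. Summing over $j$ gives

$$\langle T^s\rangle\le CL^{-1+2\epsilon}+CL^{-\alpha(1/2-2\epsilon)}.$$

Let $\epsilon\to0$, and let $\alpha\to2\theta(s)<2$ in both bounds. This proves Theorem 3 for $s<1/2$.

*Higher moments.* The function $\theta_L(s)=-\ln\langle T^s\rangle/\ln L$ is nondecreasing and concave in $s$. For $s_1<s_2<1/2\le s$ it follows that

$$\theta_L(s_2)\le\theta_L(s)\le\theta_L(s_2)+(s-s_2)\,\frac{\theta_L(s_2)-\theta_L(s_1)}{s_2-s_1}.$$

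Let $L\to\infty$, and then $s_1,s_2\to1/2$, where the derivative of $\theta$ vanishes. We get $\theta_L(s)\to\theta(1/2)$, and Theorem 3 is proved.

## 4. Discussion

Theorem 4 determines the range of validity of (1.2). Taken literally, that law would give

$$\mathbb P(-\ln T\le L^a)\approx\mathbb P(Y_H\le cL^{a-1-H/2}).$$

By (A.6), this is the power law of Theorem 4(a). For $H\ge1/2$ the prediction thus has the right exponent for all $0<a<1+H/2$. For $H<1/2$ it holds above $a_c$ and fails below $a_c$, where the true probability is smaller than any power of $L$.

The table collects the results, with constants and $o(1)$ terms omitted.

| Model | Typical $-\ln T$ | $\langle T\rangle$ | Cost of transparency |
|---|---|---|---|
| Lattice, any $H$ | $N\ln N$ | $e^{-cN}$ | confinement and backscattering |
| Continuum, $H>1/2$ | $L^{1+H/2}$ | $L^{-(1-H)}$ | avoiding barriers |
| Continuum, $H=1/2$ | $L^{5/4}$ | $L^{-(4+3\sqrt2)/16}$ | avoiding barriers, marginal backscattering |
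| Continuum, $H<1/2$ | $L^{1+H/2}$ | $\exp(-L^{a_*})$ | deepening the potential, backscattering |

The continuum is typically more opaque than the lattice, yet far more transparent on average. Its band has no upper edge, so the potential can move arbitrarily far below the energy, where backscattering is weak. The same weakening underlies power-law localization in an electric field [9]. Here the field and the scatterers are one and the same random function. This is why the Brownian exponent, $0.515\ldots$, depends on neither $\Delta$ nor $E$. Its saturation for $s\ge1/2$ parallels that of the transmission moments in ordinary localization [1].

Three limitations should be stated. We have not determined the $o(1)$ corrections. For $H<1/2$ and $0<a\le a_*$, we only have the upper bound $\exp(-cL^{a_*})$ on the probability in Theorem 4. Finally, the power laws of Theorem 3 refer to the leads specified in Section 3.1. A potential step at the right contact can change $\ln T$ by $O(\ln L)$, which matters for those powers but not for the other results.

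## Appendix. Gaussian estimates, random matrices and the functional $Y_H$

### Gaussian estimates

We use four published results.

Let $X$ be a centred Gaussian process with $\langle(X(x)-X(x'))^2\rangle\le|x-x'|^{2H}$. On an interval of length $\ell$, the inequalities of Dudley and Borell [10] give

$$\mathbb P\big(\max X-\min X>Cy\ell^H\big)\le e^{-y^2}\qquad(y\ge1).\tag{A.1}$$

The same bound, with threshold $Cy$, holds for $\max|X|$ over a unit interval when $X$ is a fixed continuous stationary centred Gaussian process.

Molchan's theorem [7] states that

$$p(L)=\mathbb P\big(\max\nolimits_{[0,L]}B\le1\big)=L^{-(1-H)+o(1)}.\tag{A.2}$$

By scaling, the probability of staying below $h$ is $p(Lh^{-1/H})$.

The small-ball estimate [11] reads

$$\mathbb P\big(\max\nolimits_{[0,N]}|B|\le h\big)\ge\exp(-CNh^{-1/H})\qquad(0<h\le N^H).\tag{A.3}$$

Let $\|\cdot\|_*$ be the Cameron–Martin norm of $B$. For any measurable set $S$ of paths, Aurzada and Dereich [12] give

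$$\mathbb P(B+f\in S)\ge\exp\Big(-\tfrac12\big(\|f\|_*+\sqrt{-2\ln\mathbb P(B\in S)}\big)^2\Big).\tag{A.4}$$

We take $B$ to be defined on the whole line. For smooth $f$ with compact support in $(0,\infty)$, the spectral representation then gives $\|f\|_*^2=C\int|\hat f(q)|^2|q|^{2H+1}dq$. In particular,

$$\|f\|_*^2\le C\int(f^2+f''^2)\,dx,\qquad\|f(\cdot/w)\|_*=w^{-H}\|f\|_* .$$

Fix a smooth function $0\le\phi\le1$ with compact support in $(0,1)$ and $\phi(1/2)=1$.

**Lemma A1.** *There is $0<c_0\le1$ such that, for any $w>0$ and any finite family of disjoint intervals $(x_j,x_j+w)\subset(0,\infty)$, one has in law*

$$B=B'+\sum_j\eta_jf_j,\qquad f_j(x)=c_0w^H\phi\Big(\frac{x-x_j}w\Big).$$

*The $\eta_j$ are independent standard Gaussians, and $B'$ is an independent centred Gaussian process obeying (A.1).*

*Proof.* The supports are disjoint, so the two norm formulas give $\|\sum a_jf_j\|_*^2\le\sum a_j^2$ for small $c_0$. Equivalently, the kernel $\langle B(x)B(x')\rangle-\sum_j f_j(x)f_j(x')$ is positive semidefinite. Take it as the covariance of $B'$. ∎

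**Lemma A2.** *For $0<\beta<H$ and $y\ge1$,*

$$\mathbb P\big(B(x)\le-yx^\beta\text{ on }[1,L]\big)\ge\exp\Big(-\tfrac12\big(Cy+\sqrt{-2\ln p(L)}\big)^2\Big).$$

*Proof.* Let $\tilde\phi\ge0$ be smooth, compactly supported in $(0,\infty)$, and at least 1 on $[1,2]$. The function

$$f(x)=2y\sum_{j\ge0}2^{(j+1)\beta}\tilde\phi(x/2^j)$$

satisfies $\|f\|_*\le Cy$ and $f(x)\ge2yx^\beta$ for $x\ge1$. Apply (A.4) to the event in (A.2). ∎

### Products of independent matrices

The following operator method goes back to Furstenberg and to Kunz and Souillard [13]. For $g\in SL_2(\mathbb R)$, let

$$(\pi(g)f)(u)=|gu|^{-1}f(gu/|gu|)$$

act on square-integrable functions on the unit circle, with normalized measure. These operators are unitary, and $\pi(g_2g_1)=\pi(g_1)\pi(g_2)$. Also $(1,\pi(g)1)=\Xi_{1/2}(g)\ge\|g\|^{-1}$. For independent matrices it follows that

$$\big\langle\|g_n\cdots g_1\|^{-1}\big\rangle\le\prod_j\|\langle\pi(g_j)\rangle\|.\tag{A.5}$$

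Multiplying $g_j$ by fixed matrices on either side leaves the right side unchanged.

Let $\mu_t$ be the law of $e^X$, with $X$ uniform in the Hilbert–Schmidt ball of radius $t$ of real traceless matrices.

**Lemma A3.** *Let $t$ be small and $p>0$. If the law of $g_0^{-1}g$ dominates $p\mu_t$ for some fixed $g_0$, then $\|\langle\pi(g)\rangle\|\le1-cpt^2$.*

*Proof.* The measure $\mu_t$ is invariant under inversion and under conjugation by rotations. The operator $\Pi=\int\pi(g)\,d\mu_t(g)$ is therefore self-adjoint, preserves positivity, and satisfies $\Pi1=\xi$ with the constant $\xi=\int\Xi_{1/2}\,d\mu_t$. The Schur test gives $\|\Pi\|\le\xi$. For $\|g\|=e^\lambda$,

$$\Xi_{1/2}(g)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,(\cosh2\lambda+\sinh2\lambda\cos\varphi)^{-1/2}=1-\frac{\lambda^2}4+O(\lambda^3).$$

Thus $\xi\le1-ct^2$, and $\|\langle\pi(g)\rangle\|\le1-p+p\xi$. ∎

### Small values of $Y_H$

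We finally show that

$$\mathbb P(Y_H\le\varepsilon)=\varepsilon^{\,2(1-H)/(2+H)+o(1)}\qquad(\varepsilon\to0).\tag{A.6}$$

The integral $I_L=\int_0^L\sqrt{B_+}\,dx$ has the law of $L^{1+H/2}Y_H$. On the event $\mathcal R$, the inequality $I_L\le1$ forces $\max_{[0,L]}B\le\ln^2L$. Hence $\mathbb P(I_L\le1)\le L^{-(1-H)+o(1)}$ by (A.2).

Conversely, on $\mathcal R$, the condition $B\le0$ on $[1,L]$ forces $I_L\le\sqrt{\ln L}$. By Lemma A2 this has probability at least $L^{-(1-H)+o(1)}$. The two bounds give (A.6).
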